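\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Omin}{\overline{\mathcal O}_{\min}(\mathfrak{sl}_{n+1})}

\begin{document}

\title[Symplectic resolutions of isolated singularities]
{Symplectic resolutions of isolated singularities via rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Li and Y.~Li proved that, in dimension $2n\ge4$, every projective symplectic
resolution of an isolated singularity is analytically the contraction of the zero
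section of $T^*\bP^n$. We give a short proof that uses neither a $\C^*$-action nor a
hyperk\"ahler metric. The main point is that a certain scheme of minimal rational
curves is a generically reduced local complete intersection, and so is reduced.
\end{abstract}

\maketitle

\section{Introduction}

Following Beauville \cite{Bea00}, a normal complex variety $X$ is said to have
symplectic singularities if $X_{\reg}$ has a symplectic form whose pull-back to a
resolution $\pi:Y\to X$ has no poles. When this pull-back is nondegenerate on all of
$Y$, one calls $\pi$ a \emph{symplectic resolution}. Every rational double point has
one. In higher dimension, the basic example with an isolated singularity is the
Springer map
\[
T^*\bP^n\longrightarrow
\Omin=\{A\in\mathfrak{sl}_{n+1}\mid \operatorname{rk}A\le1\},
\]
whose only nontrivial fibre is the zero section.

Wierzba and Wi\'sniewski \cite[Theorem~1.1]{WW03} showed that there is no other
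example in dimension four. The analogous assertion for contractions of projective
symplectic manifolds of any dimension was stated by Cho, Miyaoka and Shepherd-Barron
\cite[Theorem~8.3]{CMSB02}. Brion and Fu \cite[Proposition~6]{BF15} treated cones whose
symplectic form has weight one. The general case is a recent theorem of D.~Li and Y.~Li.

\begin{thm}[{\cite[Theorem~1.1]{LL26}}]\label{thm:main}
Let $\pi:Y\to X$ be a projective symplectic resolution of an isolated algebraic
symplectic singularity $(X,o)$ of dimension $2n\ge4$. Then the germ of $\pi$ along
$\pi^{-1}(o)$ is analytically isomorphic to the germ of $T^*\bP^n\to\Omin$ along the
zero section. In particular, $(X,o)$ and $(\Omin,0)$ are isomorphic analytic germs.
\end{thm}

It has been known since \cite{CMSB02} that some component $D$ of $\pi^{-1}(o)$ has
normalization $\nu:\bP^n\to D$. The difficulty is to show that $\nu$ is an isomorphism.
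For this, \cite{LL26} uses Odaka's hyperk\"ahler cone theorem \cite{Oda26} to replace
$X$ by a cone of weight one or two, and transports the resolution to that cone. Weight
one is covered by \cite{BF15}. Weight two is handled by a detailed study of the
Bia\l{}ynicki-Birula cells and of the equivariant jets of $\nu$.

We replace all of these steps by two short arguments on the given resolution.
\begin{enumerate}
\item A divisor in the ramification locus of $\nu$ would make $H^n(Y,\Omega^n_Y)$ larger
than the top cohomology of the fibre allows (Lemma~\ref{lem:codim}).
\item The lines of $\bP^n$ that meet the smooth locus of the fibre give an open subscheme
$M\subset\Hom(\bP^1,Y)$. It is a local complete intersection, $M_{\red}$ is smooth, and
$M$ is nonreduced exactly at the lines through a ramification point. By (1), $M$ is
generically reduced. Hence it is reduced, and $\nu$ is an immersion
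(Proposition~\ref{prop:immersion}).
\end{enumerate}
Double points and further components are then excluded in Section~\ref{sec:fibre}.
Beyond textbook material, we use only the four results listed in \S\ref{ss:quoted}, all
published by 2006. Like \cite{LL26}, we rely on the characterization of projective space
in \cite{CMSB02}. We do not use \cite[Theorem~8.3]{CMSB02}.

Several ideas are borrowed. Lemma~\ref{lem:equations} is a known scheme-theoretic form
of the estimate of Ran \cite[Corollary~5.1]{Ran95}, for which we include a direct proof;
compare \cite[\S2]{Wie03} and the cosections of \cite{KL13}. Wierzba and Wi\'sniewski
already counted the equations of $\Hom(\bP^1,Y)$ in order to study the singularities of
the fibre in dimension four, deducing connectedness rather than reducedness
\cite[\S2.1]{WW03}. The proof of Lemma~\ref{lem:codim} combines Kaledin's vanishing
theorem with the right exactness of top cohomology, which is applied to $\cO_Y$ in
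\cite[\S2.2]{WW03}. Lemma~\ref{lem:finite} is a variant of \cite[Lemma~4.5]{LL26}. The
idea of proving irreducibility by a Mukai flop comes from \cite{CMSB02,WW03} and is also
used in \cite{LL26}. To our knowledge, the arguments (1) and (2) are new.

\section{Rational curves in the exceptional fibre}

\subsection{Notation and quoted results}\label{ss:quoted}
We may assume that $X$ is affine and that $X\setminus\{o\}$ is smooth. Let $\omega$ be the
symplectic form on $Y$, and put $E=\pi^{-1}(o)_{\red}$. The crepant map $\pi$ is an
isomorphism over $X\setminus\{o\}$. Thus $E$ is connected, has positive dimension, and
contains every compact curve in $Y$. Let $\nu:\widetilde E\to E\subset Y$ be the
normalization. We regard $E_{\reg}$ as an open subset of $\widetilde E$. Degrees of curves
are taken with respect to a fixed very ample line bundle $L$ on $Y$.

\begin{enumerate}
\item[(A)] We have $\dim E\le n$, and $R^q\pi_*\Omega^p_Y=0$ for $p+q>2n$
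\cite[Lemmas~2.10 and~2.11]{Kal06}.

\item[(B)] Each irreducible component of $E$ is covered by rational curves. This is
\cite[Theorem~1]{Kaw91}, with boundary a small multiple of a divisor in $|L^{-1}|$.

\item[(C)] Let $P$ be a normal projective variety with an ample line bundle, and let $d$
be the least degree of a rational curve on $P$. If two general points of $P$ lie on a
rational curve of degree $d$, then $P$ is a projective space. This is
\cite[Main Theorem~0.1]{CMSB02}, applied to a doubly dominant component of the space of
rational curves of degree $d$, which is unsplit by the minimality of $d$.

\item[(D)] A submanifold $P\simeq\bP^n$ of a holomorphic symplectic manifold of dimension
$2n\geq4$ has a neighbourhood biholomorphic to a neighbourhood of the zero section in
$T^*\bP^n$. This is an application of Grauert's criterion \cite[\S4, Satz~7]{Gra62}; see
\cite[Example~8.1 and Lemma~8.2]{CMSB02}, and also \cite{AV23}.
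\end{enumerate}

\subsection{Equations for the scheme of rational curves}

\begin{lem}\label{lem:equations}
Let $(Z,\omega)$ be a holomorphic symplectic manifold of dimension $2n$, let
$f:\bP^1\to Z$ be nonconstant, and put $m=h^0(f^*T_Z)$. Then the completed local ring of
$\Hom(\bP^1,Z)$ at $f$ is the quotient of $\C[[u_1,\dots,u_m]]$ by an ideal generated by
$m-(2n+1)$ elements. In particular, its dimension is at least $2n+1$.
\end{lem}

\begin{proof}
Since $\deg f^*T_Z=0$, we have $h^1(f^*T_Z)=m-2n$. The map $f^*T_Z\to\Omega^1_{\bP^1}$
given by $v\mapsto\omega(v,df)$ is nonzero, so it induces a surjection
\[
\sigma:H^1(f^*T_Z)\longrightarrow H^1(\Omega^1_{\bP^1})=\C.
\]
The number of equations is at most the dimension of any obstruction space
\cite[Chapter~6]{FGA05}. It therefore suffices to show that $\sigma$ kills every
obstruction.

Choose a disc $\Delta$ around $0\in\bP^1$ such that $\omega=d\alpha$ near $f(\Delta)$, and
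put $\Delta^*=\Delta\setminus\{0\}$. For a deformation $g$ of $f|_{\Delta^*}$ over a local
Artin $\C$-algebra $A$, set
\[
a(g)=\oint g^*\alpha\in A,
\]
the integral being over a circle around $0$. If $g$ extends over $\Delta$, then $a(g)=0$
by Cauchy's theorem. The same holds if $g$ extends over $\bP^1\setminus\{0\}$. Indeed,
write $A$ as a quotient of $\C[[t_1,\dots,t_r]]$. As $\bP^1\setminus\{0\}$ is Stein, $g$
lifts to a formal deformation over this ring. For the lift, Cartan's formula gives
\[
\frac{\partial a(g)}{\partial t_i}
=\oint\omega\Bigl(\frac{\partial g}{\partial t_i},dg\Bigr)=0,
\]
because the integrand is holomorphic on $\bP^1\setminus\{0\}$. Hence $a(g)=a(f)=0$.

Now let $A'\to A$ be a small extension with kernel $J$, and take a deformation of $f$ over
$A$. Lift it to deformations $g_0$ on $\Delta$ and $g_1$ on $\bP^1\setminus\{0\}$ over
$A'$. Their difference $v\in H^0(\Delta^*,f^*T_Z)\otimes J$ represents the obstruction,
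and
\[
\sigma([v])=\oint\omega(v,df)=a(g_1)-a(g_0)=0.\qedhere
\]
\end{proof}

\subsection{Minimal curves}
The next two statements are standard dimension counts; compare \cite[\S8]{CMSB02} and
\cite[\S2.1]{WW03}. Let $F$ be a component of $\widetilde E$ and let $y\in F\cap E_{\reg}$.
By (B), there is a rational curve in $F$ through $y$. Let $d_y$ be the least degree of such
a curve, and call those of degree $d_y$ the \emph{$y$-minimal} curves.

\begin{lem}\label{lem:minimal}
The $y$-minimal curves form a proper family, and only finitely many of them pass through a
given point $z\ne y$. They cover $F$, and $\dim F=n$.
\end{lem}

\begin{proof}
A limit cycle of $y$-minimal curves has a rational component through $y$, so it is
irreducible and reduced by minimality. This gives properness, and finiteness follows by
bend-and-break \cite[II.5]{Kol96}.

All nonconstant maps $g:\bP^1\to Y$ have image in $E$, and $\dim E\le n$. By
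Lemma~\ref{lem:equations}, those of degree $d_y$ with $g(0)=y$ therefore form a family of
dimension at least $n+1$. Each of them parametrizes a $y$-minimal curve birationally.
Prescribing also $g(\infty)\ne y$ leaves at most one parameter, by the finiteness just
proved. So the $y$-minimal curves sweep out a closed subset of $F$ of dimension at
least~$n$.
\end{proof}

\begin{prop}\label{prop:normalization}
Let $d$ be the least degree of a rational curve in $E$. Then some component $P$ of
$\widetilde E$ is isomorphic to $\bP^n$, and its lines have degree $d$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:equations}, there is an irreducible family of dimension at least $2n+1$
of maps $g:\bP^1\to Y$ of degree $d$. It sweeps out an irreducible subvariety $D\subset E$.
By bend-and-break, the map $g\mapsto(g(0),g(\infty))\in D\times D$ has fibres of dimension
at most one away from the diagonal. Since $\dim D\le n$, this map is dominant and $D$ is a
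component of $E$. The general curve of the family lifts to the normalization $P$ of $D$,
and $P$ has no rational curve of smaller degree. Now apply (C).
\end{proof}

We fix such a component $P$ for the rest of the paper, and put $D=\nu(P)$.

\section{Ramification of the normalization}

In this section $\nu$ denotes the map $P\to Y$. We first bound its ramification locus, and
then show that this locus is empty.

\begin{lem}\label{lem:codim}
The map $\nu:P\to Y$ is an immersion outside a closed subset of codimension at least two.
\end{lem}

\begin{proof}
Let $D=D_1,D_2,\dots,D_k$ be the components of $E$. They all have dimension $n$ by
Lemma~\ref{lem:minimal}. The holomorphic de Rham complex gives a spectral sequence
\[
\mathsf E_1^{p,q}=(R^q\pi^{\mathrm{an}}_*\Omega^p_Y)_o\ \Longrightarrow\ H^{p+q}(E,\C).
\]
By (A), $\mathsf E_1^{p,q}=0$ for $p+q>2n$. Since $\omega$ identifies $\Omega_Y^p$ with
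$\Omega_Y^{2n-p}$, we also have $\mathsf E_1^{p,q}=0$ for $q>p$. So no nonzero differential
leaves or enters the term $\mathsf E_1^{n,n}=H^n(Y,\Omega^n_Y)$, and
\begin{equation}\label{eq:upper}
h^n(Y,\Omega^n_Y)\le\dim H^{2n}(E,\C)=k.
\end{equation}

Let $R\geq0$ be the divisorial part of the zero scheme of $\nu^*\Omega^n_Y\to K_P$. We must
show that $R=0$. For $j\ge2$ choose a resolution $\mu_j:P_j\to D_j$. Pulling back forms
gives a map
\[
\Omega^n_Y\longrightarrow\nu_*K_P(-R)\oplus\bigoplus_{j\ge2}\mu_{j*}K_{P_j}
\]
whose cokernel is supported in dimension less than $n$. As $X$ is affine and $\dim E=n$,
every coherent sheaf on $Y$ has $H^{n+1}=0$. The map is therefore surjective on $H^n$. By
Serre duality, the first summand contributes $h^0(P,\cO(R))$. By Grauert--Riemenschneider
vanishing, each of the others contributes $h^n(P_j,K_{P_j})=1$. Thus \eqref{eq:upper} gives
\[
h^0(P,\cO(R))+(k-1)\le k.
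\]
Since $P\simeq\bP^n$, this forces $R=0$.
\end{proof}

\begin{prop}\label{prop:immersion}
The map $\nu:P\to Y$ is an immersion.
\end{prop}

\begin{proof}
Put $D^\circ=D\cap E_{\reg}$, which is open both in $E$ and in $P$. Let
$M\subset\Hom(\bP^1,Y)$ be the open \emph{subscheme} of maps of degree $d$ whose image is
not contained in $E\setminus D^\circ$. Let $M'$ be the variety of parametrized lines
$i:\bP^1\to P$ that meet $D^\circ$. It is smooth and irreducible of dimension $2n+1$.

Every map in $M$ has image in $D$ and lifts uniquely to $P$, where it parametrizes a line.
So $i\mapsto\nu\circ i$ is a bijective morphism $M'\to M_{\red}$. Its inverse is also a
morphism. Indeed, a parametrized line depends regularly on its values at three distinct
points of $\bP^1$, and locally on $M_{\red}$ we may choose three points that are mapped
into $D^\circ$, over which $\nu$ is an isomorphism. Hence
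\[
M_{\red}\simeq M'.
\]
In particular $\dim M=2n+1$, so $M$ is a local complete intersection by
Lemma~\ref{lem:equations}.

We compute the tangent space of $M$ at $f=\nu\circ i$. The differential
$i^*T_P\to f^*T_Y$ is injective as a map of sheaves. Let $G\subset f^*T_Y$ be the saturation
of its image, and let $e(i)$ be the length of $G/i^*T_P$. Then $e(i)=0$ if and only if $\nu$
is an immersion at every point of the line. The bundle $G$ has rank $n$ and contains
$i^*T_P=\cO(2)\oplus\cO(1)^{\oplus(n-1)}$, so it is ample, of degree $n+1+e(i)$. Therefore
$\omega$ vanishes on $G$, and $f^*T_Y/G\simeq G^\vee$ has no nonzero sections. It follows
that
\begin{equation}\label{eq:tangent}
\dim T_fM=h^0(f^*T_Y)=h^0(G)=2n+1+e(i).
\end{equation}

By Lemma~\ref{lem:codim}, a general line has $e(i)=0$, so $M$ is generically smooth. A local
complete intersection has no embedded points, so $M$ is reduced. Thus $M\simeq M'$ is
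smooth, and \eqref{eq:tangent} gives $e(i)=0$ for every $i\in M'$. Since every point of $P$
lies on a line meeting $D^\circ$, the map $\nu$ is an immersion.
\end{proof}

\section{Classification of the exceptional fibre}\label{sec:fibre}

Let $E'$ be the union of the components of $E$ other than $D$. We show that $P\to D$ is
injective, and then that $E'$ is empty.

\subsection{Smoothness of the component $D$}

\begin{lem}\label{lem:finite}
There are only finitely many pairs $(x,x')\in P\times\widetilde E$ with $x\ne x'$ and
$\nu(x)=\nu(x')$.
\end{lem}

\begin{proof}
The immersion $P\to Y$ extends to a local diffeomorphism $\phi:U\to Y$, where $U$ is a
neighbourhood of $P$ in its normal bundle. Pull back the complex structure and the
symplectic form to $U$. By (D), after shrinking we may regard $U$ as a neighbourhood of the
zero section in $T^*\bP^n$. In particular, $P$ is the common zero set of holomorphic
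functions on $U$, namely the matrix entries of the Springer map.

Suppose that the lemma fails. Then there are a smooth projective curve $T$ and distinct
nonconstant maps $\gamma:T\to P$ and $\gamma':T\to\widetilde E$ with
$\nu\gamma=\nu\gamma'$. Let $F$ be the component of $\widetilde E$ containing $\gamma'(T)$.
As $n\ge2$, we can choose $y\in F\cap E_{\reg}$ outside $\gamma'(T)$. By
Lemma~\ref{lem:minimal}, we can join $y$ to the points of $\gamma'(T)$ by a proper family
of $y$-minimal curves. After replacing $T$ by a finite cover, we obtain a $\bP^1$-bundle
$S\to T$, a morphism $g:S\to F$, and disjoint sections $s_0,s_1$ with $g(s_0)=\{y\}$ and
$g|_{s_1}=\gamma'$. Numerically, $s_1-s_0$ is $c$ times a fibre for some $c$, and
intersecting with the pull-back of $L$ shows that $c>0$. Hence
\[
s_1^2=s_1\cdot(s_1-s_0)=c>0.
\]

Since $\phi$ is a local biholomorphism, the map $\gamma:s_1\to P$ extends to a holomorphic
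map $h:N\to U$ with $\phi h=\nu g$, where $N$ is a connected neighbourhood of $s_1$ in $S$.
A holomorphic function on $N$ that vanishes on $s_1$ is zero, because
$\cO_{s_1}(-js_1)$ has negative degree for every $j\ge1$. Therefore $h(N)\subset P$. Now
$h$ and $g|_N$ are two lifts of the same map to $\widetilde E$. They agree on
$N\cap g^{-1}(E_{\reg})$, which is dense in $N$ since $g^{-1}(E_{\reg})$ is Zariski open in
$S$ and contains $s_0$. So $h=g|_N$, and $\gamma=\gamma'$, a contradiction.
\end{proof}

\begin{prop}\label{prop:smooth}
The map $\nu:P\to D$ is an isomorphism, and $D\cap E'$ is finite.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:finite}, the set $D\cap E'$ is finite, and the topological space $D$ is
obtained from $P$ by identifying finitely many pairs of points. The exponential sequence
and the vanishing $R^1\pi_*\cO_Y=R^1\pi_*K_Y=0$ give $H^1(E,\Z)=0$. Then $H^1(D,\Z)=0$ by
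the Mayer--Vietoris sequence. An identification of two distinct points would create a
nonzero class in this group. So $P\to Y$ is injective, and by
Proposition~\ref{prop:immersion} it is a closed embedding.
\end{proof}

\subsection{Irreducibility}
We now identify $P$ with $D$. By (D), we can form the Mukai flop of $Y$ along $P$ as a
complex manifold. Recall that the exceptional divisor of the blow-up $b:\widehat Y\to Y$
along $P$ is
\[
Q=\{(x,\Lambda)\in P\times P^*\mid x\in\Lambda\},
\]
where $P^*$ is the space of hyperplanes in $P$. The flop $Y^+$ is obtained by the
contraction $b^+:\widehat Y\to Y^+$ of $Q$ onto $P^*$. We have
$Y^+\setminus P^*=Y\setminus P$, and both $\omega$ and $\pi$ extend across $P^*$, which has
codimension $n\ge2$. Thus $Y^+$ is symplectic, and every compact curve in $Y^+$ lies in the
$n$-dimensional fibre $E^+=P^*\cup(E'\setminus P)$.

\begin{prop}\label{prop:irreducible}
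We have $E=P$.
\end{prop}

\begin{proof}
Suppose not. As $E$ is connected, there is a component $F\ne P$ of $\widetilde E$ for which
the finite set $\Sigma=F\cap\nu^{-1}(P)$ is nonempty. Fix $y\in F\cap E_{\reg}$. Let
$\mathcal C$ be the set of maps $f:\bP^1\to Y$ of degree $d_y$ with $f(0)=y$ whose image
meets $P$. These maps parametrize the $y$-minimal curves that meet $\Sigma$. By
Lemma~\ref{lem:minimal}, $\mathcal C$ is nonempty and is a finite union of orbits of the
two-dimensional group $\operatorname{Aut}(\bP^1,0)$.

Take $f\in\mathcal C$, and let $f^+:\bP^1\to Y^+$ be its strict transform. By
Lemma~\ref{lem:equations} and $\dim E^+=n$, the maps $g:\bP^1\to Y^+$ near $f^+$ with
$g(0)=y$ form a family of dimension at least $n+1\ge3$. We obtain a contradiction by showing
that each such $g$ is the strict transform of a member of $\mathcal C$.

Choose a general $H\in|L|$, so that $H$ misses $y$ and the finite set $P\cap E'$. Its strict
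transform in $Y^+$ is the divisor $H^+=b^+(b^{-1}(H))$. Since $n\ge2$, the hypersurface
$H\cap P$ meets every hyperplane of $P$, and so $P^*\subset H^+$. Thus
\[
H^+\cap E^+=P^*\sqcup(H\cap E')
\]
is a disjoint union of two compact sets. Accordingly, the divisor $g^*H^+$ on $\bP^1$ is the
sum of two parts. By Hurwitz's theorem, the degree of each part is constant for $g$ near
$f^+$. For $g=f^+$, the first part has positive degree and the second has degree $d_y$. Hence
every nearby $g$ meets $P^*$, and its strict transform in $Y$ meets $P$ and has degree $d_y$.
When $g(0)=y$, this transform belongs to $\mathcal C$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:normalization}, \ref{prop:smooth} and~\ref{prop:irreducible}, the
fibre $E$ is a submanifold isomorphic to $\bP^n$. By (D), the germ of $Y$ along $E$ is
isomorphic to the germ of $T^*\bP^n$ along the zero section. Both $X$ and $\Omin$ are normal,
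so each is recovered from its resolution by collapsing $\bP^n$ to a point and taking the direct
image of the sheaf of holomorphic functions. The isomorphism therefore descends to an
isomorphism of analytic germs $(X,o)\simeq(\Omin,0)$ that is compatible with the two
resolutions.
\end{proof}

\begin{thebibliography}{CMSB02}

\bibitem[AV23]{AV23}
E.~Amerik and M.~Verbitsky, \emph{Normal form of bimeromorphically contractible holomorphic
Lagrangian submanifolds}, arXiv:2311.04360.

\bibitem[Bea00]{Bea00}
A.~Beauville, \emph{Symplectic singularities}, Invent. Math. \textbf{139} (2000), 541--549.

\bibitem[BF15]{BF15}
M.~Brion and B.~Fu, \emph{Symplectic resolutions for conical symplectic varieties},
Int. Math. Res. Not. IMRN (2015); arXiv:1310.8193.

\bibitem[CMSB02]{CMSB02}
K.~Cho, Y.~Miyaoka and N.~I. Shepherd-Barron, \emph{Characterizations of projective space and
applications to complex symplectic manifolds}, Higher Dimensional Birational Geometry,
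Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem[FGA05]{FGA05}
B.~Fantechi, L.~G\"ottsche, L.~Illusie, S.~Kleiman, N.~Nitsure and A.~Vistoli,
\emph{Fundamental algebraic geometry: Grothendieck's FGA explained},
Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc., 2005.

\bibitem[Gra62]{Gra62}
H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen},
Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[Kal06]{Kal06}
D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view},
J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem[Kaw91]{Kaw91}
Y.~Kawamata, \emph{On the length of an extremal rational curve},
Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[KL13]{KL13}
Y.-H. Kiem and J.~Li, \emph{Localizing virtual cycles by cosections},
J. Amer. Math. Soc. \textbf{26} (2013), 1025--1050.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
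Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

\bibitem[LL26]{LL26}
D.~Li and Y.~Li, \emph{Isolated symplectic singularities admitting symplectic resolutions},
arXiv:2611.04630.

\bibitem[Oda26]{Oda26}
Y.~Odaka, \emph{Symplectic singularity as hyperK\"ahler cone}, arXiv:2610.35510.

\bibitem[Ran95]{Ran95}
Z.~Ran, \emph{Hodge theory and deformations of maps},
Compositio Math. \textbf{97} (1995), 309--328.

\bibitem[Wie03]{Wie03}
J.~Wierzba, \emph{Contractions of symplectic varieties},
J. Algebraic Geom. \textbf{12} (2003), 507--534.

\bibitem[WW03]{WW03}
J.~Wierzba and J.~A. Wi\'sniewski, \emph{Small contractions of symplectic $4$-folds},
Duke Math. J. \textbf{120} (2003), 65--95; arXiv:math/0201028.

\end{thebibliography}

\end{document}
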